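\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Hyperbolic $3$-space in $\R^7$]{Screw motions and a proper isometric embedding of hyperbolic $3$-space in $\R^7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a smooth proper isometric embedding of hyperbolic $3$-space in $\R^7$ whose second fundamental form is bounded together with all of its derivatives. This lowers the best known dimension from $8$ to $7$; a conjecture of Gromov predicts $6$. The embedding is given by elementary formulas, and it sends each tube about a fixed geodesic to an orbit of a group of screw motions. We also show that no isometric immersion with this symmetry exists in $\R^6$, so that $7$ is the least dimension for such maps.
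\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
In 1901 Hilbert~\cite{H1901} proved that the hyperbolic plane has no smooth isometric immersion in $\R^3$. Cartan~\cite{C1919} then showed that $2n-1$ is the least Euclidean dimension in which pieces of hyperbolic space $\Hy^n$ can be immersed. Moore~\cite{M1972} conjectured that the whole of $\Hy^n$ cannot be immersed in $\R^{2n-1}$, and has recently announced a proof~\cite{M2025}. It is known from the work of Bolotov~\cite{B2007} and of Dajczer, Onti and Vlachos~\cite{DOV2020} that such an immersion would have unbounded second fundamental form.

On the side of existence, Blanu\v{s}a~\cite{B1955} embedded $\Hy^2$ in $\R^6$. He wound exponentially long curves around small circles, and transferred their length from time to time to circles of higher frequency. By variations of this device, Rozendorn~\cite{R1960} immersed $\Hy^2$ in $\R^5$, Henke~\cite{H1981} immersed $\Hy^n$ in $\R^{4n-3}$, and Henke and Nettekoven~\cite{HN1987} embedded $\Hy^n$ as a graph in $\R^{6n-6}$. Mirandola and Vit\'orio~\cite{MV2015} extended the method to multiply warped products.

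Gromov~\cite{G2017} conjectured that $\Hy^n$ has a proper real analytic isometric embedding in $\R^{2n}$. Guimar\~aes~\cite{G2026} has just proved this for $n=2$. For every $n$ he also constructs a smooth isometric immersion of $\Hy^n$ in $\R^{2n}$, but this is periodic along horospheres and so is neither injective nor proper. For embeddings the first open case is therefore $n=3$. Here the map $(t,x,y)\mapsto((t,x),(t,y))$ embeds
\[
\Hy^3=(\R^3,\,dt^2+e^{2t}(dx^2+dy^2))
\]
properly and isometrically in the product of two hyperbolic planes with metric $\frac12dt^2+e^{2t}dx^2$. The theorem of Guimar\~aes thus gives a proper embedding of $\Hy^3$ in $\R^8$. We know of no earlier embedding in a smaller dimension.

\subsection{Objectives}
Our aim is to lower this dimension, and to find out how far the symmetry of $\Hy^3$ about a geodesic can be used to do so. We will:
\begin{itemize}
\item construct a smooth proper isometric embedding of $\Hy^3$ in $\R^7$ whose second fundamental form is bounded with all of its derivatives;
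\item show that $7$ is the least dimension for an isometric immersion that is locally equivariant under the translations along a geodesic and the rotations about it.
\end{itemize}
This falls short of Gromov's conjecture: our embedding has one dimension too many, it is not real analytic, and the construction is special to $n=3$.

The transfer of length between circles is due to Blanu\v{s}a~\cite{B1955}. Changing one circle at a time, so that a single spare plane suffices, is the scheme of~\cite{G2026}. What we add is the observation that, once the square of the differential of the projection onto a geodesic is removed, the metric of $\Hy^3$ becomes a warped product over a flat cylinder. One Euclidean coordinate can then separate points along the geodesic, make the map proper in that direction, and absorb the radial part of the metric. The proofs do not rely on any of the results quoted above.

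\subsection{Structure of the paper}
In Section~\ref{sec:screw} we introduce screw maps, which are built from functions of one variable, and show in Proposition~\ref{prop:screw} that they are isometric. In Section~\ref{sec:profile} we choose these functions, first near the geodesic and then away from it. Section~\ref{sec:embedding} shows that the resulting map is a proper embedding with bounded curvature, which is Theorem~\ref{thm:main}. We turn to lower dimensions in Section~\ref{sec:sharp}, where the obstruction is proved as Theorem~\ref{thm:sharp}.

\section{Screw maps}\label{sec:screw}

\subsection{Tubes about a geodesic}
In the hyperboloid model, the map
\[
(\zeta,z)\mapsto\big(\sqrt{1+|\zeta|^2}\cosh z,\ \sqrt{1+|\zeta|^2}\sinh z,\ \zeta\big)
\]
is a diffeomorphism from $\C\times\R$ onto $\Hy^3$. We call the geodesic $\zeta=0$ the \emph{axis}, and write
\[
\zeta=we^{i\varphi},\qquad w=\sinh r,
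\]
so that $r$ is the distance to the axis. The level sets of $r$ are the \emph{tubes}. A dot will denote $d/dr$ and a prime $d/dw$, so that $\dot h=\sqrt{1+w^2}\,h'$.

The metric is $g=dr^2+\sinh^2r\,d\varphi^2+\cosh^2r\,dz^2$. Since $\cosh^2r=1+w^2$, we may rewrite it as
\begin{equation}\label{eqn:metric}
g=dz^2+dr^2+\tfrac12w^2(d\varphi+dz)^2+\tfrac12w^2(d\varphi-dz)^2.
\end{equation}
The group $G=\R\times S^1$ acts isometrically by translating $z$ and $\varphi$.

\begin{definition}\label{def:equiv}
A map $f:\Hy^3\to\R^D$ is \emph{locally equivariant} if every $r_0>0$ lies in an open interval $I$ for which there is a continuous homomorphism $\Phi_I$ from $G$ to the isometry group of $\R^D$ with
\[
f(\gamma p)=\Phi_I(\gamma)f(p)\qquad\text{whenever }\gamma\in G\text{ and }r(p)\in I.
\]
\end{definition}

\subsection{Profiles}
We realise the last two terms of~\eqref{eqn:metric} by a sequence of circles indexed by $k\ge0$. The $k$-th circle has radius $\rho_k$ and frequency $m_k$, and lies in the factor of $\C^3$ with index $k \bmod 3$. Even circles account for $d\varphi+dz$ and odd circles for $d\varphi-dz$.

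\begin{definition}\label{def:profile}
A \emph{profile} consists of positive integers $m_k$ and smooth real functions $\rho_k$ $(k\ge0)$ and $c_j$ $(j\in\Z/3\Z)$ of $w\in[0,\infty)$ with the following properties.
\begin{enumerate}
\item[(P1)] For each $j$, the closed sets $\supp c_j'$ and $\supp\rho_k$, where $k\equiv j \bmod 3$, are pairwise disjoint and form a locally finite family.
\item[(P2)] $\sum_{k\text{ even}}m_k^2\rho_k^2=\sum_{k\text{ odd}}m_k^2\rho_k^2=\frac12w^2$.
\item[(P3)] The function $S:=1-\sum_k\dot\rho_k^{\,2}-\sum_j\dot c_j^{\,2}$ is positive for $w>0$.
\item[(P4)] Near $w=0$ the $c_j$ vanish, each $\rho_k/w^{m_k}$ is a smooth function of $w^2$, and $S=w^4\sigma(w^2)$ with $\sigma$ smooth and $\sigma(0)>0$.
\end{enumerate}
\end{definition}

Given a profile, put
\begin{equation}\label{eqn:etapsi}
\eta:=\int_0^r\frac{\sqrt S}{\sinh r\cosh r}\,dr,\qquad
\psi:=-\int_0^r\sqrt S\,\tanh r\,dr .
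\end{equation}
Its \emph{screw map} is $f=(F_0,F_1,F_2,Z):\Hy^3\to\C^3\times\R=\R^7$, where
\begin{equation}\label{eqn:f}
F_j:=c_j+\sum_{k\equiv j\bmod 3}\rho_k\exp\Big(im_k\big(\varphi+(-1)^k(z+\eta)\big)\Big),\qquad Z:=z+\psi .
\end{equation}
Indices of $F$ and $c$ are always read modulo $3$.

\begin{proposition}\label{prop:screw}
The screw map of a profile is a smooth, locally equivariant isometric immersion of $\Hy^3$ in $\R^7$.
\end{proposition}

\begin{proof}
Away from the axis $f$ is smooth by (P1) and (P3). Near the axis, (P4) gives
\[
\eta'=\frac{w\sqrt{\sigma(w^2)}}{1+w^2},\qquad \psi'=-w^2\eta',
\]
so $\eta$ and $\psi$ are smooth functions of $w^2=|\zeta|^2$. Moreover $\rho_ke^{im_k\varphi}$ is $\zeta^{m_k}$ times a smooth function of $|\zeta|^2$. Hence $f$ is smooth everywhere.

By (P1), near any value of $w$ each $F_j$ either equals $c_j(w)$ or describes a single circle with constant centre. Let $(a,b)\in G$ act on the $j$-th plane trivially in the first case, and by the rotation through $m_k(b+(-1)^ka)$ about the centre in the second. Let it translate $Z$ by $a$. This action makes $f$ locally equivariant.

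The same dichotomy shows that there are no cross terms between different summands of $F_j$. Using (P2) and the definition of $S$, we find for $w>0$ that
\[
|df|^2=(1-S)\,dr^2+w^2d\varphi^2+w^2(dz+\dot\eta\,dr)^2+(dz+\dot\psi\,dr)^2 .
\]
By~\eqref{eqn:etapsi} we have $w^2\dot\eta+\dot\psi=0$, so the $dz\,dr$ terms cancel. Furthermore
\[
w^2\dot\eta^2+\dot\psi^2=\frac{S}{\cosh^2r}+S\tanh^2r=S .
\]
Thus $|df|^2=g$ off the axis, and on the axis by continuity.
\end{proof}

\begin{remark}
The term $S\,dr^2$ is produced by sliding the image of each tube along the $Z$-axis while turning its circles in the opposite sense. Blanu\v{s}a and Rozendorn spend a separate coordinate on the corresponding term. This is where we save a dimension.
\end{remark}

\section{Construction of a profile}\label{sec:profile}

\subsection{Near the axis}
Smoothness on the axis forces one even and one odd circle to have frequency $1$ there. On their own these would give $S=-w^2$, so a third circle has to be present from the start. We take $m_0=m_1=1$, $m_2=2$ and
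\begin{equation}\label{eqn:start}
\rho_0=\frac{A}{\sqrt2},\qquad\rho_1=\frac{w}{\sqrt2},\qquad\rho_2=\frac{B}{2\sqrt2},\qquad\text{where }A^2+B^2=w^2 .
\end{equation}
With all $c_j=0$, we then have $S=\frac12(1+w^2)\Delta$, where
\[
\Delta:=1-A'^2-\tfrac14B'^2-\frac{2w^2}{1+w^2}.
\]

\begin{lemma}\label{lem:axis}
Let $0<w_0\le\frac1{10}$. There are smooth functions $A,B\ge0$ on $[0,w_0]$ with $A^2+B^2=w^2$ such that:
\begin{enumerate}
\item $A$ vanishes near $w_0$, while $B>0$ and $\Delta>0$ on $(0,w_0]$;
\item near $0$, the quotients $A/w$, $B/w^2$ and $\Delta/w^4$ are smooth functions of $w^2$, and the last is positive at $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a constant $\mu\ge100$ put $y:=\mu w^2$, $T:=w\sqrt{1+y}$ and
\[
A_\mu:=\frac{w}{\sqrt{1+T^2}},\qquad B_\mu:=\frac{wT}{\sqrt{1+T^2}} .
\]
Let $\Delta_\mu$ be the corresponding function $\Delta$, and write
\[
s:=\frac{T^2}{1+T^2},\qquad t:=1-s,\qquad p:=\frac{wT'}{T}=1+\frac{y}{1+y}\in[1,2).
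\]
Then $A_\mu'=\sqrt t\,(1-ps)$ and $B_\mu'=\sqrt s\,(1+pt)$. Expanding the squares gives
\[
\Delta_\mu=sQ-\frac{2w^2}{1+w^2},\qquad Q:=\tfrac34+\big(\tfrac32-p\big)pt+\tfrac34p^2t^2 .
\]
We need two lower bounds for $Q$, regarded as a function of $p\in[1,2]$ and $t\in[0,1]$. With $x=pt$ we have $Q\ge\frac34-\frac12x+\frac34x^2\ge\frac23$. Also $Q=\frac34+\frac32p-\frac14p^2\ge2$ at $t=1$, and $\partial_tQ\le\frac32p+\frac12p^2\le5$. Hence
\[
Q\ge\tfrac23\qquad\text{and}\qquad Q\ge2-5s .
\]

Let $0<w\le w_0$. If $y\ge3$, then $T^2\ge4w^2$ and so
\[
sQ\ge\frac{8w^2}{3(1+4w^2)}>2w^2 ,
\]
which gives $\Delta_\mu>0$. If $y\le3$, then $s\le T^2\le4w^2$ and $s\ge T^2(1-T^2)$. Therefore
\[
sQ\ge w^2(1+y)(1-4w^2)(2-20w^2)\ge w^2(1+y)(2-28w^2),
\]
which gives
\begin{equation}\label{eqn:quartic}
\Delta_\mu\ge(2\mu-112)\,w^4>0 .
\end{equation}
Near $0$, the functions $A_\mu/w$, $B_\mu/w^2$ and $\Delta_\mu$ are analytic in $w^2$. As $s=w^2+O(w^4)$ and $Q=2+O(w^2)$, we have $\Delta_\mu=O(w^4)$. Together with~\eqref{eqn:quartic}, this proves (2) for $A_\mu$ and $B_\mu$.

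Finally, fix a smooth $\beta:[0,w_0]\to[0,1]$ that equals $1$ on $[0,w_0/2]$ and vanishes near $w_0$. Put $A:=\beta A_\mu$ and $B:=\sqrt{w^2-A^2}$. Nothing changes on $[0,w_0/2]$. On $[w_0/2,w_0]$ we have $t\to0$ uniformly as $\mu\to\infty$, so that $A\to0$ and $B\to w$ in $C^1$. Thus $\Delta$ converges there uniformly to $\frac34-2w^2/(1+w^2)$, which is positive. Any sufficiently large $\mu$ will do.
\end{proof}

\subsection{Away from the axis}\label{subsec:away}
Put
\[
N:=10^4,\qquad W_k:=N^{k-6},\qquad m_0=m_1:=1,\quad m_2:=2,\quad m_k:=N^k+1\ \ (k\ge3).
\]
We divide the half-line $w\ge0$ into the consecutive intervals $I_2,J_2,I_3,J_3,\dots$, where
\[
I_2:=[0,100W_2],\qquad I_k:=[W_k,100W_k]\ \ (k\ge3),\qquad J_k:=[100W_k,W_{k+1}]\ \ (k\ge2).
\]
On $I_k$, circle $k$ will take over from circle $k-2$. On $J_k$, the plane that circle $k-2$ has left is empty, and we move its centre to where circle $k+1$ will appear.

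Apply Lemma~\ref{lem:axis} with $w_0=100W_2$. Define $\chi_2\in[0,\frac\pi2]$ by $A=w\cos\chi_2$ and $B=w\sin\chi_2$ on $I_2$, and extend it by $\frac\pi2$. Since $\log100>\pi$, there is a smooth $\chi:\R\to[0,\frac\pi2]$ with derivative in $[0,\frac12]$ that equals $0$ near $(-\infty,0]$ and $\frac\pi2$ near $[\log100,\infty)$. Put $\chi_0=\chi_1:=\frac\pi2$ and $\chi_k(w):=\chi(\log(w/W_k))$ for $k\ge3$. The radii are
\begin{equation}\label{eqn:rho}
\rho_k:=\frac{w\,\sin\chi_k\,\cos\chi_{k+2}}{\sqrt2\,m_k}.
\end{equation}
On $I_2$ this agrees with~\eqref{eqn:start}.

To define the centres, let $J_k$ correspond to $r\in[r_k,r_k+\ell_k]$, and fix a smooth $\kappa:[0,1]\to[0,2]$ with support in $(0,1)$ and integral $1$. Let $c_j(0)=0$ and
\begin{equation}\label{eqn:c}
\dot c_j:=\tfrac14\,\kappa\Big(\frac{r-r_k}{\ell_k}\Big)\quad\text{on }J_k\text{ if }k+1\equiv j\bmod 3,
\end{equation}
with $\dot c_j:=0$ elsewhere. Thus $c_{k+1}$ increases by $\ell_k/4$ across $J_k$.

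\begin{proposition}\label{prop:profile}
These data form a profile, and $S\ge\frac1{10}$ for $w\ge100W_2$.
\end{proposition}

\begin{proof}
The support of $\rho_k$ lies in $[0,100W_{k+2})$, and in $(W_k,100W_{k+2})$ if $k\ge3$. The supports of $\rho_k$ and $\rho_{k+3}$ are therefore separated by $J_{k+2}$. The centre of their plane moves only in the interiors of these separating intervals. This gives (P1).

On $I_k$ only $\rho_{k-2}$, $\rho_{k-1}$ and $\rho_k$ can be non-zero, and
\begin{equation}\label{eqn:Ik}
\sqrt2\,\big(m_{k-2}\rho_{k-2},\ m_{k-1}\rho_{k-1},\ m_k\rho_k\big)=w\,\big(\cos\chi_k,\ 1,\ \sin\chi_k\big).
\end{equation}
On $J_k$ the same holds with $\chi_k=\frac\pi2$. This gives (P2). Lemma~\ref{lem:axis} gives (P4), and (P3) on $I_2$.

For $k\ge3$ we have $0\le w\chi_k'\le\frac12$, so that
\[
\big((w\cos\chi_k)'\big)^2+\big((w\sin\chi_k)'\big)^2=1+(w\chi_k')^2\le\tfrac54 .
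\]
Since $m_k\ge m_{k-2}$ and $0\le\dot c_j\le\frac12$, it follows that
\begin{align*}
1-S&\le(1+w^2)\Big(\frac{5}{8m_{k-2}^2}+\frac1{2m_{k-1}^2}\Big)&&\text{on }I_k,\ k\ge3,\\
1-S&\le(1+w^2)\Big(\frac1{2m_{k-1}^2}+\frac1{2m_k^2}\Big)+\frac14&&\text{on }J_k,\ k\ge2 .
\end{align*}
If $k\le4$, then $w\le W_5=10^{-4}$ and the two large brackets are at most $\frac34$ and $\frac58$ respectively. If $k\ge5$, then $w\le N^{k-5}$ and $m_{k-2}>N^{k-2}$, so $(1+w^2)/m_{k-2}^2\le2N^{-6}$. In every case $1-S\le\frac9{10}$.
\end{proof}

\section{The embedding}\label{sec:embedding}

In this section $f$ is the screw map of the profile of Subsection~\ref{subsec:away}. By Propositions~\ref{prop:screw} and~\ref{prop:profile} it is an isometric immersion.

\subsection{Injectivity}
Let $R_k:=\max\rho_k$, and let $a_k$ be the constant value of $c_k$ on $\supp\rho_k$. Thus circle $k$ stays within distance $R_k$ of the real point $a_k$.

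\begin{lemma}\label{lem:separate}
The $R_k$ are bounded, $a_k\to\infty$, and $a_{k-2}+R_{k-2}<a_{k+1}-R_{k+1}$ for all $k\ge2$.
\end{lemma}

\begin{proof}
By~\eqref{eqn:rho} we have $R_l\le100W_{l+2}/(\sqrt2\,m_l)$, which is at most $100W_2/\sqrt2$ when $l\ge3$. So the $R_l$ are bounded, and
\[
R_{k-2}+R_{k+1}\le100\sqrt2\;W_{\min(k,4)} .
\]
On the other hand, $\ell_k=\arsinh(NW_k)-\arsinh(100W_k)$ increases with $k$, because $\arsinh(Nx)-\arsinh(100x)$ increases with $x>0$. For $k\le4$ we have $dr/dw\ge\frac12$ on $J_k$, so $\ell_k\ge\frac12(N-100)W_k$. Hence, for every $k\ge2$,
\[
a_{k+1}-a_{k-2}=\tfrac14\ell_k\ge1200\,W_{\min(k,4)},
\]
and the remaining claims follow.
\end{proof}

\begin{lemma}\label{lem:coprime}
The integers $m_k$ and $m_{k+1}$ are coprime for every $k\ge0$.
\end{lemma}

\begin{proof}
This is clear for $k\le2$. For $k\ge3$, a common divisor divides $Nm_k-m_{k+1}=N-1$. Since $m_k\equiv2\bmod(N-1)$, it also divides $2$, and $N-1$ is odd.
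\end{proof}

Now suppose that $f(p)=f(\tilde p)$, where $p$ and $\tilde p$ have coordinates $(w,\varphi,z)$ and $(\tilde w,\tilde\varphi,\tilde z)$ with $w\le\tilde w$. We recover the three coordinates in turn.

First, $[w,\tilde w]$ contains none of the intervals $J_k$. Indeed, by Lemma~\ref{lem:separate} the intervals $[a_l-R_l,a_l+R_l]$ with $l\equiv k+1\bmod3$ are disjoint and ordered by $l$. The function $\re F_{k+1}$ takes its values in the $l$-th of them on $\supp\rho_l$, and in $[a_l,a_{l+3}]$ between $\supp\rho_l$ and $\supp\rho_{l+3}$. If $J_k\subset[w,\tilde w]$, we would therefore have
\[
\re F_{k+1}(p)\le a_{k-2}+R_{k-2}<a_{k+1}-R_{k+1}\le\re F_{k+1}(\tilde p),
\]
contrary to our assumption.

It follows that $w$ and $\tilde w$ both lie in $J_k\cup I_{k+1}\cup J_{k+1}$ for some $k\ge1$, where $J_1:=\emptyset$. On this set $\chi_k=\frac\pi2$ and $\chi_{k+2}=0$, so that
\[
|F_k-a_k|=\frac{w}{\sqrt2\,m_k}.
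\]
Hence $w=\tilde w$. Comparing the last coordinate $Z=z+\psi(w)$ then gives $z=\tilde z$.

If $w=0$, this already shows that $p=\tilde p$. If $w>0$, then by~\eqref{eqn:Ik} there is an index $l$ such that $\rho_l(w)$ and $\rho_{l+1}(w)$ are both non-zero. Comparing $F_l$ and $F_{l+1}$ gives
\[
e^{im_l(\varphi-\tilde\varphi)}=e^{im_{l+1}(\varphi-\tilde\varphi)}=1 .
\]
By Lemma~\ref{lem:coprime}, $\varphi\equiv\tilde\varphi\bmod2\pi$. This proves the next statement.

\begin{proposition}\label{prop:inj}
The map $f$ is injective.
\end{proposition}

\subsection{Properness and curvature}
By Lemma~\ref{lem:separate},
\[
\re F_0\ge c_0(w)-\sup_kR_k\longrightarrow\infty\qquad\text{as }w\to\infty .
\]
So $w$ is bounded on the preimage of any bounded set. Then $\psi(w)$ is bounded there, and hence so is $z=Z-\psi$. Thus $f$ is proper.

Let $\alpha$ be the second fundamental form of $f$. By local equivariance and continuity, each norm $|\nabla^l\alpha|$ is a continuous function of $r$ alone. It therefore suffices to bound it for large $r$. There we use the orthonormal frame
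\[
e_1=\partial_r,\qquad e_2=\frac{\partial_\varphi}{\sinh r},\qquad e_3=\frac{\partial_z}{\cosh r},
\]
whose connection coefficients are $0$, $\pm\coth r$ and $\pm\tanh r$. Call a function of $r$ \emph{tame} if, for large $r$, it and each of its derivatives are bounded independently of the indices involved. The connection coefficients are tame.

On $\supp\rho_k$ the ratio $m_k/w$ lies between two positive constants. Hence $m_k/\sinh r$ and $m_k/\cosh r$ are tame there, and so is $\rho_k$ by~\eqref{eqn:rho}. The functions $\dot c_j$ are tame by~\eqref{eqn:c}, since $\ell_k\ge\ell_2>0$. Thus $S$ is tame, and so is $\sqrt S$ because $S\ge\frac1{10}$. By~\eqref{eqn:etapsi}, $\dot\psi$ is tame, and $m_k\dot\eta$ is tame on $\supp\rho_k$.

It now follows from~\eqref{eqn:f} that every iterated derivative $e_{i_1}\cdots e_{i_l}f$ with $l\ge1$ is bounded for large $r$. So all covariant derivatives of the $\R^7$-valued form $df$ are bounded. Each $\nabla^l\alpha$ is a polynomial in these, because $\alpha=\nabla df$ and the normal projection is a polynomial in $df$. Since a proper injective immersion is an embedding, our main result follows.

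\begin{theorem}\label{thm:main}
There is a smooth proper isometric embedding $f:\Hy^3\to\R^7$. It is locally equivariant, and its second fundamental form satisfies $\sup_{\Hy^3}|\nabla^l\alpha|<\infty$ for every $l\ge0$.
\end{theorem}

\section{Locally equivariant immersions in lower dimensions}\label{sec:sharp}

We now ask whether the same symmetry is possible in $\R^6$. Suppose that $f:\Hy^3\to\R^6$ is a smooth, locally equivariant isometric immersion, and let $I$ and $\Phi_I$ be as in Definition~\ref{def:equiv}.

As $G$ is connected and abelian, the linear part of $\Phi_I$ splits $\R^6$ into $d\le3$ planes, on which it acts by non-trivial characters, and a fixed subspace. The action has a fixed point in each of these planes: an element that rotates the plane non-trivially has a unique fixed point there, and all other elements commute with it. On the fixed subspace $G$ acts by translations, so its compact factor acts trivially. After an isometry of $\R^6$ we may therefore write
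\[
f=\big(A_1(r)e^{i\theta_1},\dots,A_d(r)e^{i\theta_d},\ c(r)+zb\big)\in\C^d\times\R^{6-2d}\qquad\text{for }r\in I.
\]
Here $b$ is constant and the $\theta_k$ are non-zero linear forms in $(\varphi,z)$. The equation $|df|^2=g$ becomes
\begin{align}
\textstyle\sum_k|A_k|^2d\theta_k^2+|b|^2dz^2&=\sinh^2r\,d\varphi^2+\cosh^2r\,dz^2,\label{eqn:tube}\\
\textstyle\sum_k\im(\bar A_k\dot A_k)\,d\theta_k+\langle b,\dot c\rangle\,dz&=0,\label{eqn:mixed}\\
\textstyle\sum_k|\dot A_k|^2+|\dot c|^2&=1.\label{eqn:radial}
\end{align}

\begin{lemma}\label{lem:nobirth}
No $A_k$ vanishes identically on an open subinterval of $I$.
\end{lemma}

\begin{proof}
Suppose that one of them does, and restrict attention to that subinterval. The $r$-derivative of the right-hand side of~\eqref{eqn:tube} has rank $2$. So there must be two further planes, with linearly independent forms $\theta_k$. Hence $d=3$, the terms $b$ and $c$ are absent, and we may assume that $A_3=0$.

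By~\eqref{eqn:tube}, the span of $d\theta_1^2$ and $d\theta_2^2$ contains $d\varphi^2$ and $dz^2$. The only forms of rank one in this span are the multiples of $d\theta_1^2$ and of $d\theta_2^2$. After relabelling, we therefore have $\theta_1=\lambda\varphi$ and $\theta_2=\nu z$ with constants $\lambda,\nu\ne0$, and
\[
|A_1|=\frac{\sinh r}{|\lambda|},\qquad|A_2|=\frac{\cosh r}{|\nu|}.
\]
By~\eqref{eqn:mixed} the arguments of $A_1$ and $A_2$ are constant. Then~\eqref{eqn:radial} reads
\[
\frac{\cosh^2r}{\lambda^2}+\frac{\sinh^2r}{\nu^2}=1 .
\]
The left-hand side is strictly increasing, so this cannot hold on an interval.
\end{proof}

For a non-zero linear form $\theta$ in $(\varphi,z)$, put
\[
q_\theta(r):=\Big(\sum_{\theta_k=\pm\theta}|A_k(r)|^2\Big)^{1/2}.
\]
This is $\sqrt2$ times the norm of the coefficient of $e^{i\theta}$ in the expansion of $f$ on the tube of radius $r$, so it does not depend on $I$ or $\Phi_I$. By~\eqref{eqn:radial}, $q_\theta$ is a $1$-Lipschitz function on $(0,\infty)$.

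By Lemma~\ref{lem:nobirth}, for any open subinterval $I'\subset I$ the finite set $\{\pm\theta_1,\dots,\pm\theta_d\}$ consists exactly of those $\theta$ for which $q_\theta$ does not vanish identically on $I'$. Overlapping intervals thus have the same set. By connectedness, one finite set serves for all $r>0$. Evaluating~\eqref{eqn:tube} on $\partial_\varphi$ now gives $\sinh^2r\le C(1+r)^2$ for a constant $C$ and all $r>0$, which is false. We have proved the following.

\begin{theorem}\label{thm:sharp}
There is no smooth, locally equivariant isometric immersion of $\Hy^3$ in $\R^6$.
\end{theorem}

Combined with Theorem~\ref{thm:main}, this determines the least dimension in the presence of the symmetry.

\begin{corollary}
The least $D$ for which $\Hy^3$ has a smooth, locally equivariant isometric immersion in $\R^D$ is $7$. The same holds for proper embeddings.
\end{corollary}

\section{Final remarks}

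Several questions are left open by these results.
\begin{enumerate}
\item By~\cite{B2007,DOV2020} and Theorem~\ref{thm:main}, the least dimension in which $\Hy^3$ embeds properly with bounded second fundamental form is $6$ or $7$. Theorem~\ref{thm:sharp} shows that an embedding in $\R^6$, as conjectured by Gromov, would have to break the symmetry about every geodesic.
\item Our radii $\rho_k$ have compact support, so the embedding is not real analytic. We do not know whether it can be approximated by real analytic isometric embeddings in $\R^7$.
\item For $n\ge4$, removing $dz^2$ from the metric of $\Hy^n$ leaves a warped product with fibre $\R\times S^{n-2}$, which is not flat. A proper embedding of $\Hy^n$ in $\R^{2n+1}$ would therefore need a substitute for~\eqref{eqn:metric}.
\end{enumerate}

\end{document}
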